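\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\LARGE Sign of the Final State Phase in Two-body B Decays}
\vskip 10pt
{\LARGE from Isospin and Interference}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.4in

\begin{abstract}
Decay rates fix the isospin triangle of a two-body $B$ decay only up to a
reflection, and so leave the sign of the final state phase open. We show
that published interference measurements can remove this ambiguity. For
$B\to DK^*$, isospin symmetry gives evidence at $3.7\sigma$ that the
color-suppressed amplitude has a negative phase relative to the
color-allowed one, with annihilation bounded by data. For $B\to D\rho$, we
take an angle of the triangle from the $D^0\pi^+\pi^-$ Dalitz plot.
If color-allowed amplitudes are relatively real to about $10^\circ$,
and the sign is that found in $DK^*$, then
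$\arg(A_{3/2}/A_{1/2})=-24.0^\circ\pm1.2^\circ$,
$|A_{1/2}/\sqrt2A_{3/2}|=0.91\pm0.07$, and the effective $a_2/a_1$ has phase
$-81^\circ\pm10^\circ$.
\end{abstract}

\vskip 0.25in

Isospin has served as a test of factorization in $B$ decays for more than
thirty years. Factorized amplitudes are relatively real, so a phase $\delta$
between two isospin amplitudes signals final state interaction (FSI).
Yamamoto \cite{Yam} applied this test to $B\to D\pi$, $D^*\pi$ and $D\rho$
before any of their color-suppressed modes had been seen. He found
$\cos\delta>0.82$, $0.57$ and $0.92$, respectively, and a real ratio
$a_2/a_1=0.25\pm0.05$ of the color-suppressed and color-allowed
coefficients. Once the missing modes were observed, the same method gave
$|\delta|\simeq30^\circ$ for $D^{(*)}\pi$ \cite{Dpi}. Phases of this kind
have since been studied in the soft-collinear effective theory \cite{MPS}
and calculated in models \cite{pQCD}. For $D\rho$, the analysis was updated by
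LHCb \cite{LHCbDpipi} and then by Belle II \cite{BelleII}, which obtained
\begin{equation}
  R\equiv\frac{|A_{1/2}|}{\sqrt2\,|A_{3/2}|}=0.93^{+0.11}_{-0.12},\qquad
  \cos\delta=0.919^{+0.012}_{-0.009}.
  \label{eq:old}
\end{equation}

All these determinations use three rates, and this limits them in two ways.
First, rates are unchanged when every amplitude is complex conjugated, so no
gain in their precision can give the sign of $\delta$. Second, the small
error on $\cos\delta$ in (\ref{eq:old}) is far from Gaussian. We will see that
the same rates exclude $\delta=0$ by only $2.4\sigma$.

In this study we add phase information from two reference amplitudes: the
$b\to u$ amplitude in $B\to DK^*$, and the $D_2^*(2460)$ band of a Dalitz
plot. Both were introduced as tools for measuring the weak phase $\gamma$.
The isospin relations for the first appear in \cite{JKGR}. Gronau
{\it et al.}\ \cite{GGSSZ} neglected annihilation in them and obtained a
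constraint on the cosine of a strong phase difference. The second is due to
Gershon \cite{Gershon}. A recent SU(3) fit \cite{BBL} also includes the
interference of $b\to c$ and $b\to u$ amplitudes, for final states with two
pseudoscalars. We use the two references to orient the isospin triangle and
to measure one of its angles. To our knowledge, the sign of the phase has not
previously been extracted from data for either $DK^*$ or $D\rho$.

Let $A^{+-}$, $A^{00}$ and $A^{0-}$ be the amplitudes for
$\overline B^0\to D^+\rho^-$, $\overline B^0\to D^0\rho^0$ and
$B^-\to D^0\rho^-$. Isospin gives
\begin{equation}
  A^{0-}=A^{+-}+\sqrt2A^{00}=\sqrt3A_{3/2},\qquad
  A_{1/2}=\sqrt{\tfrac23}\,A^{+-}-\sqrt{\tfrac13}\,A^{00}.
  \label{eq:iso}
\end{equation}
The shape and the orientation of the triangle are contained in one complex
number,
\begin{equation}
  w\equiv\frac{\sqrt2A^{00}}{A^{0-}}=c\,e^{i\phi},
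  \qquad\mbox{or}\qquad
  z\equiv\frac{\sqrt2A^{00}}{A^{+-}}=\frac{w}{1-w}=|z|\,e^{i\theta}.
\end{equation}
With $\delta=\arg(A_{3/2}/A_{1/2})$, as in \cite{Yam}, (\ref{eq:iso}) becomes
\begin{equation}
  R\,e^{-i\delta}=1-\tfrac32\,w .
  \label{eq:Rdelta}
\end{equation}
Since ${\rm Im}\,z={\rm Im}\,w/|1-w|^2$, the angles $\phi$, $\theta$ and
$\delta$ all have the same sign. These definitions also apply to $D\pi$. For
$DK^*$ and $DK$ the triangle is $A^{0-}=A^{+-}+A^{00}$, and $w$ and $z$ are
defined without the $\sqrt2$. We use the usual convention in which the phase
of an amplitude increases through a resonance.

Write $b_{+-}$, $b_{00}$ and $b_{0-}$ for the squared sides of the triangle.
They are the three branching ratios, with that of $D^0\rho^0$ or $D^0\pi^0$
doubled, and that of the $B^-$ divided by
$\tau(B^-)/\tau(\overline B^0)=1.076$. Then $c^2=b_{00}/b_{0-}$, and
$|1-w|^2=b_{+-}/b_{0-}$ determines $\cos\phi$. Propagating the errors
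$\sigma_i$ of the $b_i$ linearly at fixed $\phi$ gives
\begin{equation}
  \chi^2_{\rm rate}(\phi)=
  \frac{\left(b_{+-}-b_{0-}-b_{00}+2\sqrt{b_{0-}b_{00}}\,\cos\phi\right)^2}
  {\sigma_{+-}^2+(1-c\cos\phi)^2\sigma_{0-}^2
   +(1-c^{-1}\cos\phi)^2\sigma_{00}^2}.
  \label{eq:chirate}
\end{equation}
Table \ref{tb:rates} lists the inputs and the solutions. For $D\rho$ one finds
$R=0.93\pm0.12$, in agreement with (\ref{eq:old}), and
$\chi^2_{\rm rate}(0)=5.5$, which is the $2.4\sigma$ mentioned above.
Throughout, we neglect isospin breaking and treat the quoted errors as
Gaussian and independent.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|c|ccc|cc|}
\hline\hline
 & ${\cal B}^{+-}$ & ${\cal B}^{00}$ & ${\cal B}^{0-}$ & $c$ & $|\phi|$\\
\hline
$D\pi$  & $25.1\pm0.8$  & $2.67\pm0.09$ & $46.1\pm1.0$
        & $0.353\pm0.007$ & $40^\circ\pm3^\circ$\\
$D\rho$ & $76\pm12$     & $3.21\pm0.21$ & $93.9\pm5.4$
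        & $0.271\pm0.012$ & $68^\circ\pm17^\circ$\\
$DK$    & $2.05\pm0.08$ & $0.55\pm0.04$ & $3.64\pm0.15$
        & $0.403\pm0.017$ & $46^\circ\pm4^\circ$\\
$DK^*$  & $4.5\pm0.7$   & $0.45\pm0.06$ & $5.3\pm0.4$
        & $0.302\pm0.023$ & $73^\circ\pm16^\circ$\\
\hline
\end{tabular}
\end{center}
\caption{Branching ratios in units of $10^{-4}$, and the triangles they
define. The value for $B^-\to D^0\rho^-$ is from \cite{BelleII}, and the
others are from \cite{PDG}.}
\label{tb:rates}
\end{table}

We now show that the orientation is observable in $B\to DK^*$. Two
transitions contribute, $b\to c\overline us$ and $b\to u\overline cs$. Each
has isospin 1/2 and a single weak phase, and neither has a penguin
contribution. Let $i,j,k,l\in\{u,d\}$ label the light flavor carried by the
$\overline B$, the weak Hamiltonian, the charmed meson and the
$\overline K^*$, so that $j=u$. Four doublets contain exactly two singlets.
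The most general isospin-invariant amplitudes are therefore
\[
  T\,\delta_{ik}\delta_{jl}+C\,\delta_{il}\delta_{jk}\quad(b\to c),\qquad
  e^{-i\gamma}\left(C'\,\delta_{il}\delta_{jk}+A'\,\delta_{ij}\delta_{kl}\right)
  \quad(b\to u).
\]
The coefficients are named after quark diagrams, but they are arbitrary
complex numbers and include all FSI. Explicitly,
\begin{equation}
\begin{aligned}
  A(\overline B^0\to D^+K^{*-})&=T, &
  A(B^-\to D^-\overline K^{*0})&=A'e^{-i\gamma},\\
  A(\overline B^0\to D^0\overline K^{*0})&=C, &
  A(\overline B^0\to\overline D^0\overline K^{*0})&=C'e^{-i\gamma},\\
  A(B^-\to D^0K^{*-})&=T+C,\quad &
  A(B^-\to\overline D^0K^{*-})&=(C'+A')e^{-i\gamma},
\end{aligned}
\end{equation}
and $w=C/(T+C)$. Through final states common to $D^0$ and $\overline D^0$,
the measurements of $\gamma$ in charged and neutral $B$ decays also determine
\begin{equation}
  \lambda_c\equiv\frac{C'+A'}{T+C}=r_ce^{i\delta_c},\qquad
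  \lambda_n\equiv\frac{C'}{C}=r_ne^{i\delta_n}.
\end{equation}
Eliminating $C'$ gives $\lambda_c-w\lambda_n=A'/(T+C)$, and hence
\begin{equation}
  |\lambda_c-w\lambda_n|=a,\qquad
  a^2\equiv\frac{{\cal B}(B^-\to D^-\overline K^{*0})}
                {{\cal B}(B^-\to D^0K^{*-})}.
  \label{eq:master}
\end{equation}
Put $\Delta=\delta_c-\delta_n$. The square of (\ref{eq:master}) is
$a^2=r_c^2+c^2r_n^2-2cr_cr_n\cos(\Delta-\phi)$, so that
\begin{equation}
  \sin\phi=\frac1{\sin\Delta}
  \left[\frac{r_c^2+c^2r_n^2-a^2}{2\,c\,r_cr_n}-\cos\Delta\,\cos\phi\right].
  \label{eq:sine}
\end{equation}
The rates give $c$ and $\cos\phi$, so everything on the right is measurable.
Thus isospin alone fixes the sign of $\phi$ whenever $\sin\Delta\neq0$.

An upper limit on $a$ is already useful. By (\ref{eq:master}), $w\lambda_n$
lies on a circle of radius $a$ centered at $\lambda_c$. For $a<r_c$, this
circle subtends a half-angle $\arcsin(a/r_c)$ at the origin. Therefore
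\begin{equation}
  |\phi-\Delta|\le\omega\equiv\arcsin(a/r_c),
  \label{eq:cone}
\end{equation}
where the difference is reduced to $[-180^\circ,180^\circ]$. The
imaginary part of $\lambda_c-w\lambda_n$ gives a second bound,
\begin{equation}
  |\,r_c\sin\delta_c-c\,r_n\sin(\delta_n+\phi)\,|\le a .
  \label{eq:odd}
\end{equation}
The $D^0$--$\overline D^0$ phase convention cancels in $\Delta$, as does the
ambiguity $(\gamma,\delta_{c,n})\to(\gamma+\pi,\delta_{c,n}+\pi)$. A common
reversal of $\gamma$ and $\delta_{c,n}$ is excluded by taking the Standard
Model solution $\gamma\simeq66^\circ$ \cite{UTfit}.

LHCb has measured all the quantities needed
\cite{LHCbc,LHCbn,LHCbann}. With rounded and symmetrized errors,
\begin{equation}
\begin{gathered}
  r_c=0.103\pm0.010,\qquad \delta_c=47^\circ\pm13^\circ,\\
  r_n=0.23\pm0.02,\qquad \delta_n=192^\circ\pm7^\circ,\\
  {\cal B}(B^-\to D^-\overline K^{*0})<4.9\times10^{-7}
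  \quad(90\%\ {\rm C.L.}).
\end{gathered}
\end{equation}
These give $\Delta=-145^\circ\pm15^\circ$, $a<0.030$ and $\omega<17^\circ$.
The ratios are measured in $K\pi$ mass windows with coherence factors
$\kappa\simeq0.95$. We identify them with the $K^*$ values, and test
below how much this matters.

The sign can be seen in the event counts. For $CP$-even $D$ decays, the
asymmetry between $B^-$ and $B^+$ is
$2\kappa\,r_c\sin\delta_c\sin\gamma$ to first order in $r_c$. By
(\ref{eq:odd}), the solution $\phi=-73^\circ$ of Table \ref{tb:rates}
predicts $+0.11$, and its mirror image predicts $-0.12$. Annihilation can
shift either by at most $0.05$. The yields of \cite{LHCbc}, summed over
$K^+K^-$ and $\pi^+\pi^-$, are $487\pm24$ for $B^-$ and $337\pm21$ for $B^+$.
This is a raw asymmetry of $+0.18\pm0.04$.

A significance must allow the triangle to change shape within its errors.
It must also respect $|\sin\phi|\le1$, which (\ref{eq:sine}) does not
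enforce: the central values give about $-2.3$. We therefore add a penalty to
(\ref{eq:chirate}). Writing $(x)_+=\max(x,0)$, the bounds (\ref{eq:cone}) and
(\ref{eq:odd}) lead to two alternative functions,
\begin{align}
  \chi^2_\omega&=\chi^2_{\rm rate}
   +\left[\frac{(|\phi+145^\circ|-\omega)_+}{15^\circ}\right]^2,
   \label{eq:chiomega}\\
  \chi^2_{\rm odd}&=\chi^2_{\rm rate}
   +\left[\frac{\left(|0.075-0.070\sin(\phi+192^\circ)|-0.030\right)_+}
               {0.020}\right]^2 .
\end{align}
In the second, the error combines $0.018$ from $r_c\sin\delta_c$ with $0.008$
from $c\lambda_n$. In both, the annihilation amplitude may take any phase,
and any size up to its limit, at no cost. Table \ref{tb:chi} gives the values.

\begin{table}[ht]
\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|ccccc|cccccc|}
\hline\hline
$\phi$ (deg.) & $-145$ & $-105$ & $-87$ & $-73$ & $-35$
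   & $0$ & $35$ & $73$ & $105$ & $145$ & $180$\\
\hline
$\chi^2_{\rm rate}$ & 14.6 & 4.1 & 0.8 & 0.0 & 4.2
   & 7.7 & 4.2 & 0.0 & 4.1 & 14.6 & 18.8\\
$\chi^2_{17^\circ}$ & 14.6 & {\bf 6.4} & 8.3 & 13.4 & 43
   & 80 & 122 & 69 & 43 & 27.0 & {\bf 20.2}\\
$\chi^2_{45^\circ}$ & 14.6 & 4.1 & {\bf 1.6} & 3.2 & 23
   & 52 & 85 & 42 & 23 & {\bf 17.3} & 18.8\\
$\chi^2_{\rm odd}$ & 14.6 & 4.1 & 0.8 & {\bf 0.0} & 5.0
   & {\bf 16.5} & 27 & 33 & 33 & 28 & 21.1\\
\hline
\end{tabular}
\end{center}
\caption{The $\chi^2$ functions for $B\to DK^*$. Bold entries are the minima
for $\sin\phi<0$ and for $\sin\phi\ge0$, to the accuracy shown.}
\label{tb:chi}
\end{table}

The function $\chi^2_{17^\circ}$ has its minimum at
\begin{equation}
  \phi(DK^*)=-103^\circ\pm12^\circ .
  \label{eq:phiK}
\end{equation}
The whole range $0\le\phi\le180^\circ$, which includes both flat
triangles, is disfavored by $\Delta\chi^2=20.2-6.4=13.8$, or $3.7\sigma$.

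The minimum itself, $6.4$ for one degree of freedom, shows a $2.5\sigma$
tension among the inputs, so the central value in (\ref{eq:phiK}) should be
treated with caution. The tension lies in the real part of
(\ref{eq:master}): $r_c\cos\delta_c=+0.070\pm0.018$, whereas
$\phi=-73^\circ$ gives ${\rm Re}(w\lambda_n)=-0.034$. Three checks indicate
that the sign does not depend on it.
1) The function $\chi^2_{\rm odd}$ omits this real part. It gives a perfect
fit at $\phi=-73^\circ$, with $\Delta\chi^2=16.5$ for the sign.
2) The limit on $a$ benefits from a downward fluctuation, and $K\pi$
components other than the $K^*$ may shift $\Delta$. We therefore also take
$\omega=45^\circ$, which allows nearly six times the limiting annihilation
rate, or a further $28^\circ$ shift of $\Delta$. The tension then disappears,
and $\Delta\chi^2=15.7$.
3) The points $\phi=180^\circ$ and $\phi=-110^\circ$ are equally far from
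$\Delta$. Any penalty symmetric about $\Delta$ cancels between them, leaving
$18.8-5.3=13.5$ from the rates. We quote $3.7\sigma$, the smallest
significance of the three fits.

We turn to $B\to D\rho$. The $b\to u$ amplitudes are too small to use here,
but the $\rho^0$ band in $\overline B^0\to D^0\pi^+\pi^-$ crosses the band of
the color-allowed decay $\overline B^0\to D_2^{*+}\pi^-$. In an amplitude
analysis, each band is a line shape times a real angular factor times a
complex coefficient. The coefficient is the two-body weak amplitude
multiplied by a strong decay coupling. Time reversal fixes the phases of the
states up to signs, and makes that coupling real for an isolated resonance.
The measured phase $\psi$ of the $\rho^0$ coefficient relative to that of the
$D_2^*$ therefore satisfies
\begin{equation}
  \theta=\psi+\epsilon\pmod{180^\circ},\qquad
  \epsilon\equiv\arg\frac{A(\overline B^0\to D_2^{*+}\pi^-)}
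                         {A(\overline B^0\to D^+\rho^-)} .
  \label{eq:psi}
\end{equation}
Working modulo $180^\circ$ removes all dependence on the signs of couplings
and on the definition of helicity angles. Since there is a single weak
phase, the charge-conjugate decay gives the same $\psi$.

Both amplitudes in $\epsilon$ are color-allowed. For such decays,
factorization holds at leading power in the heavy quark expansion
\cite{BBNS}, including decays to excited charmed mesons \cite{Mantry}. Each
amplitude is then a real form factor and decay constant times a coefficient
$a_1$, whose phase is a few degrees \cite{HKL}. We take
\begin{equation}
  \epsilon=0\pm10^\circ\pmod{180^\circ}.
  \label{eq:eps}
\end{equation}
The error is an estimate and not a bound. It corresponds to a relative
imaginary correction of $18\%$ from power corrections and three-body
rescattering. This is comparable to the known discrepancy in the moduli of
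color-allowed amplitudes \cite{Bordone}. Nothing is assumed about the
color-suppressed amplitude, and we will show the effect of a much larger
$\epsilon$.

LHCb \cite{LHCbDpipi} finds a $D_2^*$ phase, relative to the $\rho^0$, of
$263^\circ\pm4^\circ$ with an isobar model of the $\pi\pi$ S-wave and
$257^\circ\pm4^\circ$ with a K-matrix. We adopt $\psi=100^\circ\pm6^\circ$.
The smaller Belle sample \cite{BelleDpipi} gives $129^\circ\pm11^\circ$
(statistical) in its main fit, and $83^\circ$, $104^\circ$, $99^\circ$ and
$108^\circ$ in four other models. It agrees within this spread, and we use
it only as a check. Thus
\begin{equation}
  \theta=-80^\circ\pm12^\circ\qquad\mbox{or}\qquad
  \theta=+100^\circ\pm12^\circ .
  \label{eq:theta}
\end{equation}

This angle can replace the poorly known $D^+\rho^-$ rate. Set $t=|1-w|$, so
that $1-w=t\,e^{i(\phi-\theta)}$. Multiplying by $e^{i(\theta-\phi)}$ gives
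$e^{i(\theta-\phi)}=t+c\,e^{i\theta}$. For $c<1$ the only solution with $t>0$
is
\begin{equation}
  \phi=\theta-\arcsin(c\sin\theta),\qquad
  t=\sqrt{1-c^2\sin^2\theta}-c\cos\theta .
  \label{eq:solve}
\end{equation}
Equation (\ref{eq:Rdelta}) then gives $R$ and $\delta$, and the remaining
branching ratio is predicted to be $t^2b_{0-}$. The results are in Table
\ref{tb:rho}.

\begin{table}[ht]
\begin{center}
\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|c|ccccc|ccc|}
\hline\hline
$\theta$ (deg.) & $-110$ & $-95$ & $-80$ & $-65$ & $-50$
                & $70$ & $100$ & $130$\\
\hline
$\phi$ (deg.)   & $-95.2$ & $-79.3$ & $-64.5$ & $-50.8$ & $-38.0$
                & $55.2$ & $84.5$ & $118.0$\\
$\delta$ (deg.) & $-21.3$ & $-23.4$ & $-24.0$ & $-23.0$ & $-20.2$
                & $23.5$ & $22.8$ & $16.8$\\
$R$             & 1.11 & 1.01 & 0.90 & 0.81 & 0.72 & 0.84 & 1.04 & 1.24\\
$10^3{\cal B}^{+-}$ & 9.8 & 8.5 & 7.3 & 6.4 & 5.6 & 6.7 & 8.9 & 11.6\\
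\hline
\end{tabular}
\end{center}
\caption{The $D\rho$ triangle from (\ref{eq:solve}) at $c=0.271$, over
$\pm30^\circ$ around each solution in (\ref{eq:theta}). The measured
$D^+\rho^-$ rate is not used.}
\label{tb:rho}
\end{table}

The phase $\delta$ depends only weakly on $\epsilon$. With $k=3c/2<1$,
(\ref{eq:Rdelta}) gives
\begin{equation}
  \frac{d\delta}{d\phi}=\frac{k\,(\cos\phi-k)}{R^2}.
\end{equation}
So $|\delta|$ has a single maximum in $|\phi|$, equal to
$\arcsin k=24.0^\circ$, at $|\phi|=66^\circ$. The data lie close to this
point. Since $\phi$ increases with $\theta$, the smallest $|\delta|$ in either
interval of Table \ref{tb:rho} occurs at an endpoint. Hence, at the central
$c$, we have $|\delta|>16^\circ$ on both branches even if $\theta$ is wrong
by $30^\circ$. This range contains all seven Dalitz fits quoted above. A
vanishing $\delta$ would require the two color-allowed amplitudes to be
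about $80^\circ$ out of phase. This conclusion does not use SU(3).

To choose the branch we appeal to $DK^*$. In the SU(3) limit, and apart from
a common CKM factor, the $D\rho$ amplitudes are $A^{+-}=T+E$ and
$\sqrt2A^{00}=C-E$, where $E$ is the $W$-exchange amplitude. It follows that
\begin{equation}
  w(D\rho)=w(DK^*)-\frac{E}{T+C}.
\end{equation}
The pure exchange decay $\overline B^0\to D_s^+K^{*-}$ has a branching ratio
of $(3.5\pm1.0)\times10^{-5}$ \cite{PDG}, so the last term has modulus about
$0.06$. All three $DK^*$ fits give ${\rm Im}\,w\simeq-0.3$, while the two
branches in (\ref{eq:theta}) have ${\rm Im}\,w=-0.24$ and $+0.27$. The second
would need an SU(3)-breaking shift of about $0.5$, well above $|w|$ itself.
We take the first. SU(3) enters only through this discrete choice.

On this branch we predict
${\cal B}(\overline B^0\to D^+\rho^-)=(7.3\pm1.0)\times10^{-3}$. The measured
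value is $(7.6\pm1.2)\times10^{-3}$, which is a check on (\ref{eq:eps}).
Averaging $\phi=-64.5^\circ\pm11.4^\circ$ from the Dalitz plot with
$-68^\circ\pm17^\circ$ from the rates gives $\phi=-65.6^\circ\pm9.4^\circ$.
Their correlation through $c$ is negligible. We obtain
\begin{equation}
\begin{gathered}
  \delta(D\rho)=-24.0^\circ\pm1.2^\circ,\qquad R=0.91\pm0.07,\\
  |z|=0.29\pm0.02,\qquad\theta=-81^\circ\pm10^\circ .
\end{gathered}
\label{eq:result}
\end{equation}
The $I=1/2$ amplitude thus has the larger phase. Compared with
(\ref{eq:old}), the one-sigma error on $|\delta|$ changes little, since it is
set by $c$. The gains are that the sign is fixed, the tail extending to
$\delta=0$ is removed, and the error on $R$ falls from $0.12$ to $0.07$.

The model normalization used in \cite{Yam} for $D\rho$ is
$z=0.66\,a_2/a_1$. If this defines an effective ratio, which absorbs FSI and
$W$ exchange, then
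\begin{equation}
  \left(\frac{a_2}{a_1}\right)_{\rm eff}
   =(0.45\pm0.03)\,e^{-i(81\pm10)^\circ}.
\end{equation}
Only the modulus depends on the factor $0.66$, whose uncertainty is not
included. The ratio is almost purely imaginary. The prescription of
\cite{Yam}, which discards $\delta$ and matches the moduli of the isospin
amplitudes, now gives $a_2/a_1=2(1-R)/[0.66\,(1+2R)]=0.10\pm0.08$. It
therefore misses most of the color-suppressed amplitude.

We have not determined the sign for $D\pi$ or $D^*\pi$. At lowest order,
Ref.~\cite{MPS} predicts a common $\phi$ for these modes and $D\rho$, which
would make it negative for all of them. That equality appears to be only
approximate, since our $|\phi(D\rho)|$ exceeds
$|\phi(D\pi)|=40^\circ\pm3^\circ$ by about $2.5\sigma$. A direct test for
pseudoscalars is possible in $B\to DK$, where (\ref{eq:master}) holds
unchanged and $\delta_c\simeq128^\circ$ \cite{LHCbcomb}. If annihilation is
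small there, $B^0\to DK_S$ must have $\delta_n\simeq174^\circ$ for negative
$\phi$ and $\delta_n\simeq82^\circ$ for positive $\phi$. Untagged decays are
sensitive to $\cos\delta_n$ \cite{GGSSZ}, and can distinguish the two.

To summarize, interference data extend the isospin analysis of two-body $B$
decays from the cosine of the final state phase to the phase itself. In
$B\to DK^*$, isospin and the measured limit on annihilation give evidence at
$3.7\sigma$ that the color-suppressed amplitude lags the color-allowed one.
In $B\to D\rho$, a color-allowed reference in the Dalitz plot shows that the
isospin phase is close to the largest value the $D^0\rho^0$ rate permits.
With the sign taken from $DK^*$, it is $-24.0^\circ\pm1.2^\circ$.

\end{document}
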